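\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\RG}{\mathrm{G}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
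\numberwithin{equation}{section}

\title[Fourier-Jacobi models over finite fields]{Uniqueness of Fourier-Jacobi models for $\RG_2$ over finite fields: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a finite field of odd order $q$. A theorem of Liu and Zhang asserts that Fourier-Jacobi models for $\RG_2(k)$ are unique when the accompanying irreducible representation $\pi$ of $\SL_2(k)$ is not fully induced. We give a short proof for every such $\pi$ except the Steinberg representation. In that case the assertion is false for every $q$: exactly $(q-1)/2$ representations have multiplicity two. The same short argument proves their theorems for $\Sp_4$ and $\RU_4$ with no exception.
\end{abstract}

\maketitle

\section{Introduction}

Over a local field, an irreducible representation of a classical group has at most one Bessel or Fourier-Jacobi model of a given type \cite{AGRS,GGP,LS,Su}. This fact underlies the local Gan-Gross-Prasad conjectures and the functional equations of many zeta integrals. Ginzburg's integral \cite{Gi} leads to a model of the same kind for the exceptional group $\RG_2$, and Liu and Zhang \cite{LZ1} studied its uniqueness over finite fields.

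Let $k$ be a finite field of odd order $q$, and let $\psi$ be a non-trivial additive character of $k$. Let $P=MV$ be the parabolic subgroup of $\RG_2(k)$ whose Levi subgroup $M\cong\GL_2(k)$ contains the long simple root. The group $J=\SL_2(k)\ltimes V$ maps onto the semidirect product of $\SL_2(k)$ and a Heisenberg group, so it carries a Weil representation $\omega_\psi$. For an irreducible representation $\pi$ of $\SL_2(k)$, a Fourier-Jacobi model is an embedding of an irreducible representation of $\RG_2(k)$ into $\Ind_J^{\RG_2(k)}(\pi\otimes\omega_\psi)$.

The main theorem of \cite{LZ1} (Theorem A there, or Theorem 7.1; we use the numbering of the arXiv version) asserts that this induced representation is multiplicity free whenever $\pi$ is not fully induced from the Borel subgroup. The Steinberg representation $\St$ is explicitly included. \emph{That one case is false}, so the theorem cannot be proved as stated. We prove all of its other cases and determine what happens for $\St$.

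\begin{thmA}[Theorems \ref{thm:G2} and \ref{thm:St}]
Let $\pi$ be an irreducible representation of $\SL_2(k)$, and put $I_\pi=\Ind_J^{\RG_2(k)}(\pi\otimes\omega_\psi)$.
\begin{enumerate}
\item If $\pi$ is neither fully induced nor $\St$, then $I_\pi$ is multiplicity free.
\item If $\pi=\St$, then exactly $(q-1)/2$ irreducible representations occur twice in $I_\pi$, and all others occur at most once.
\item If $\pi$ is fully induced, then $I_\pi$ is not multiplicity free.
\end{enumerate}
\end{thmA}

Thus $I_\pi$ is multiplicity free if and only if $\dim\pi<q$. Part (3) was shown for large $q$ in \cite[Remark 7.2]{LZ1}. The second theorem of \cite{LZ1} concerns classical groups. It holds as stated, and our argument proves it as well.

\begin{thmB}[Theorem \ref{thm:classical}]
Let $G=\Sp_4(k)$ or $\RU_4(k)$, and let $J$ be its Fourier-Jacobi subgroup. If $\pi$ is an irreducible representation of $\SL_2(k)$, respectively $\RU_2(k)$, which is not fully induced, then $\Ind_J^G(\pi\otimes\omega_\psi)$ is multiplicity free.
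\end{thmB}

We use the Gelfand-Kazhdan method in its operator-valued form. This framework, which Teicher \cite{T} had used for other groups, and the choice of anti-involution are taken from \cite{LZ1}. The proof given there decomposes $\pi\otimes\omega_\psi$ by means of character tables and constructs a pairing in an explicit model of each $\pi$. It then computes the Hecke algebra for each family of $\pi$ on each family of double cosets. We replace these computations by three observations.
\begin{itemize}
\item An abelian subgroup of $J$ acts on $\pi\otimes\omega_\psi$ with distinct characters. This settles the intermediate Bruhat cells for all $\pi$ at once (Lemma \ref{lem:small}).
\item On the open cell it is enough that $\Ind_{\SL_2(k)}^{\GL_2(k)}(\pi\otimes\omega_\psi)$ be multiplicity free. No intertwining operators or signs have to be computed (Lemma \ref{lem:open}).
\item This last condition follows from comparing two inner products (Proposition \ref{prop:count}).
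\end{itemize}
We need neither explicit models of $\pi$ nor the table of structure constants of $\RG_2$, and no result of \cite{LZ1} is used in the proofs.

We mention some related work. Hiss and Zalesski \cite{HZ} proved that $\St\otimes\omega_\psi$ is multiplicity free for finite symplectic and unitary groups. Fourier-Jacobi multiplicities for finite classical groups have been studied through Deligne-Lusztig theory in \cite{LMS,W}. In \cite{LZ2}, the character table of $\RG_2(k)$ is used to prove uniqueness for its cuspidal representations when $\pi$ is a principal series. That result is not affected by our correction, and the exceptions in Theorem A(2) are not cuspidal.

Section \ref{sec:review} recalls the representations of $\SL_2(k)$ and $\RU_2(k)$ and proves Proposition \ref{prop:count}. Section \ref{sec:strategy} contains the two vanishing lemmas, and Section \ref{sec:classical} deduces Theorem B. We describe $\RG_2$ in Section \ref{sec:G2} and prove Theorem A(1) in Section \ref{sec:proof}. Parts (2) and (3), on which nothing else depends, are proved in Section \ref{sec:St}.

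\section{Representations of SL(2) and U(2) over finite fields}\label{sec:review}

Write $\psi_c(x)=\psi(cx)$. Let $\epsilon$ be the quadratic character of $k^\times$, let $\kappa\in k^\times$ be a non-square, and let $E/k$ be the quadratic extension. We write $\tilde\rho$ for the dual of a representation $\rho$, $\ch_\rho$ for its character, and $(\rho,\rho')_H$ for $\dim\Hom_H(\rho,\rho')$.

We treat together the cases $(F,S)=(k,\SL_2(k))$ and $(F,S)=(E,\RU_2(k))$. The map $x\mapsto\bar x$ on $F$ is the identity in the first case and the Galois conjugation in the second. Thus $S$ is the isometry group of $W=F^2$ with the form $x_1\bar y_2-y_1\bar x_2$. Let $N\cong k$ be the upper triangular unipotent subgroup of $S$.

\subsection{Conjugacy classes and irreducible representations}
The formula
\begin{equation}\label{eq:tau}
{}^\tau\!\bpm a&b\\ c&d\epm=\bpm d&b\\ c&a\epm
\end{equation}
defines an anti-involution of $S$, and \emph{${}^\tau g$ is conjugate to $g$ in $S$} (a special case of \cite[Chapter 4]{MVW}). Indeed, a semisimple class is determined by its characteristic polynomial. Every other class contains a scalar multiple of an element of $N$, and such a matrix is fixed by $\tau$.

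We recall the classification of irreducible representations; see \cite[\S5.2]{FH} and \cite{En}. The fully induced ones are the irreducible principal series $I(\chi)$, of dimension $q+1$. For every other irreducible $\pi$ there is a subset $R\subset k$ such that
\begin{equation}\label{eq:R}
\pi|_N=\bigoplus_{r\in R}\psi_r .
\end{equation}
For a character factoring through $\det$ we have $R=\{0\}$. For a twist of $\St$ we have $R=k$. For a cuspidal representation of dimension $q-1$ we have $R=k^\times$. The only remaining representations occur for $S=\SL_2(k)$. They are the even and odd parts $\omega^+_u$, $\omega^-_u$ of the Weil representation $\omega_{\psi_u}$, for $u\in\{1,\kappa\}$, with $R=\{ux^2:x\in k\}$ and $R=\{ux^2:x\in k^\times\}$ respectively.

We also use the uniqueness of Whittaker models \cite[Theorem 8.1.3]{Ca}: for $c\ne0$ and $H=S$ or $\GL_2(k)$, the representation $\Ind_N^H\psi_c$ is multiplicity free. Put
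$$\Gamma_c=\Ind_N^S\psi_c\oplus\bigoplus_{\lambda}\lambda\circ\det,$$
where $\lambda$ runs over the characters of $\det(S)$. Since $\det$ is trivial on $N$, the representation $\Gamma_c$ is multiplicity free. For $S=\SL_2(k)$, the same reason shows that
\begin{equation}\label{eq:GG}
\Ind_S^{\GL_2(k)}\Gamma_c=\Ind_N^{\GL_2(k)}\psi_c\oplus\bigoplus_{\lambda\in\widehat{k^\times}}\lambda\circ\det\quad\text{is multiplicity free.}
\end{equation}

\subsection{The Weil representation}
Let $\sH=W\oplus k$ be the Heisenberg group. Its center is $Z=\{[0,0,z]\}$, and the subgroup $Y=\{[0,y,0]\}$ commutes with $N$. The Weil representation $\omega=\omega_\psi$ of $S\ltimes\sH$ has a basis $\delta_s$, $s\in F$, and the following standard properties \cite{Ge,Ho}.
\begin{itemize}
\item[(W1)] $\omega|_{\sH}$ is the unique irreducible representation on which $Z$ acts by $\psi$.
\item[(W2)] $N$ acts on $\delta_s$ by $\psi_{s\bar s}$, and $[0,y,0]$ acts on it by $\psi(y\bar s+\bar ys)$. If $F=k$, then $\diag(a,a^{-1})$ acts on $\delta_0$ by $\epsilon(a)$.
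\item[(W3)] The operators $\omega([v,0])$, $v\in W$, form a basis of $\End(\omega)$, which $S$ permutes as it permutes $W$. In particular $|\ch_\omega(g)|^2=\#\{v\in W:vg=v\}\neq0$ for $g\in S$.
\end{itemize}

\subsection{The tensor product $\pi\otimes\omega_\psi$}
Until the end of Section \ref{sec:proof}, $\pi$ is an irreducible representation of $S$ which is not fully induced, and $\sigma=\pi\otimes\omega$.

\begin{lem}\label{lem:basis}
The representation $\sigma$ of $S\ltimes\sH$ is irreducible, and its restriction to the abelian group $NY$ is a sum of distinct characters.
\end{lem}

\begin{proof}
By (W1), an operator commuting with $\sH$ has the form $X\otimes1$. If it also commutes with $S$, then $X$ is a scalar. Next, let $v_r$, $r\in R$, be a basis of $\pi$ adapted to \eqref{eq:R}. By (W2), $v_r\otimes\delta_s$ is an eigenvector of $NY$. Its character on $Y$ determines $s$, and its character $\psi_{r+s\bar s}$ on $N$ then determines $r$.
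\end{proof}

Part (1) of the next proposition is obtained in \cite{LZ1} from a complete decomposition of $\sigma|_S$. A count is enough.

\begin{prop}\label{prop:count}
\begin{enumerate}
\item The representation $\sigma|_S$ is multiplicity free, and for some $c\in k^\times$ at most one of its constituents does not occur in $\Gamma_c$.
\item If $S=\SL_2(k)$ and $\pi\neq\St$, then $\sigma|_S$ embeds in some $\Gamma_c$. Hence $\Ind_S^{\GL_2(k)}\sigma$ is multiplicity free.
\end{enumerate}
\end{prop}

\begin{proof}
Let the irreducible representations of $S$ have multiplicities $m_i$ in $\sigma$ and $\gamma_i\in\{0,1\}$ in $\Gamma_c$. Consider
$$\Delta=(\sigma,\sigma)_S-(\sigma,\Gamma_c)_S=\sum_i m_i(m_i-\gamma_i).$$
Each term is non-negative. It is at least $2$ if $m_i\ge2$, and it vanishes only if $m_i\le\gamma_i$. In view of \eqref{eq:GG}, it suffices to find $c$ with $\Delta\le1$, and with $\Delta=0$ in case (2). By (W3) and Frobenius reciprocity,
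$$(\sigma,\sigma)_S=\sum_{v\in W/S}(\pi,\pi)_{S_v},\qquad (\sigma,\Gamma_c)_S=n_c+l,$$
where $S_v$ is the stabilizer of $v$, and
$$n_c=\#\{(r,s)\in R\times F:r+s\bar s=c\},\qquad l=(\pi,\tilde\omega)_{\SL_2(k)}.$$

Let $S=\SL_2(k)$. There are two orbits on $W$, with stabilizers $S$ and $N$, so $(\sigma,\sigma)_S=1+|R|$. Put $\epsilon_u=\epsilon(-u)$. The conic $ux^2+s^2=c$ has $q-\epsilon_u$ points, and $\tilde\omega|_S$ is the sum of the even and odd parts of $\omega_{\psi_{-1}}$. This gives the following values.
$$\begin{array}{c|c|c|c|c|c}
\pi&1+|R|&c&n_c&l&\Delta\\ \hline
1&2&1&2&0&0\\
\text{cuspidal of dimension }q-1&q&\kappa&q&0&0\\
\omega_u^+&(q+3)/2&1&(q+2-\epsilon_u)/2&(1+\epsilon_u)/2&0\\
\omega_u^-&(q+1)/2&\kappa&(q-\epsilon_u)/2&(1+\epsilon_u)/2&0\\
\St&q+1&1&q&0&1
\end{array}$$

Let $S=\RU_2(k)$. There are $q$ non-zero orbits. One has stabilizer $N$, and the others have stabilizer $\RU_1(k)$. By the character table \cite{En}, $\pi|_{\RU_1(k)}$ is a single character, or the regular representation with one or two characters removed. It is therefore multiplicity free, and $(\sigma,\sigma)_S=1+q|R|$. Take $c=1$. For $R=\{0\}$, $k$, $k^\times$ we find $n_1=q+1$, $q^2$, $q^2-q-1$, so $\Delta=-l$, $1-l$, $2-l$ respectively. In the last case $l\ge1$, because $\omega|_{\SL_2(k)}$ is the Weil representation attached to the norm form of $E$, which contains every cuspidal irreducible representation of $\SL_2(k)$ \cite[\S4.1]{Bu}.
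\end{proof}

\section{The general strategy}\label{sec:strategy}

Let $G$ be a finite group with a subgroup $J=S\ltimes V$. Suppose given a homomorphism $\pr:J\to S\ltimes\sH$ which is the identity on $S$ and maps $V$ onto $\sH$. Suppose also that $Y$ and $Z$ are lifted isomorphically to subgroups of $V$, with $Y$ commuting with $N$. We regard $\sigma$ as a representation of $J$. Finally, let $\tau$ be an anti-involution of $G$ satisfying the following condition.
\begin{itemize}
\item[($*$)] $\tau$ preserves $V$, $\ker\pr$ and $Y$, fixes $Z$ pointwise, and is given on $S$ by \eqref{eq:tau}.
\end{itemize}

\subsection{A transpose on $\End(\sigma)$}

\begin{lem}\label{lem:form}
There is a non-degenerate symmetric bilinear form on $\sigma$ such that $\pair{\sigma(j)u,v}=\pair{u,\sigma({}^\tau j)v}$ for all $j\in J$.
\end{lem}

\begin{proof}
For a representation $\rho$ of $J$ put $\rho'(j)=\tilde\rho({}^\tau j^{-1})$, so that $\ch_{\rho'}=\ch_\rho\circ\tau$. Since $\tau$ preserves the conjugacy classes of $S$, we have $\pi'\cong\pi$. By ($*$) and (W1), $\omega'\cong\lambda\otimes\omega$ for a character $\lambda$ of $S$. On $S$ the characters of $\omega'$ and $\omega$ agree, and they vanish nowhere by (W3). So $\lambda=1$ and $\sigma'\cong\sigma$. This isomorphism is a non-degenerate form with the required invariance. By Schur's lemma the form is symmetric or alternating.

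The character of $NY$ on $e=v_r\otimes\delta_0$ is trivial on $Y$, hence is fixed by $\tau$. By Lemma \ref{lem:basis}, $e$ is orthogonal to all the other basis vectors. Thus $\pair{e,e}\ne0$, and the form is symmetric.
\end{proof}

Let ${}^tX$ be the adjoint of $X\in\End(\sigma)$, so that ${}^t\sigma(j)=\sigma({}^\tau j)$. By Mackey's theorem \cite[\S4.1]{Bu}, $\End_G(\Ind_J^G\sigma)$ is isomorphic to the convolution algebra
$$\CA(G,J,\sigma)=\{K:G\to\End(\sigma)\ :\ K(j_1gj_2)=\sigma(j_1)K(g)\sigma(j_2)\text{ for }j_1,j_2\in J\},$$
acting by $(K\Phi)(x)=\sum_yK(xy^{-1})\Phi(y)$. The formula $({}^\tau K)(g)={}^t(K({}^\tau g))$ defines an anti-involution of this algebra. Call $K$ \emph{skew} if ${}^\tau K=-K$. If every skew $K$ is zero, the anti-involution is the identity. The algebra is then commutative, and $\Ind_J^G\sigma$ is multiplicity free.

\subsection{Two vanishing lemmas}

\begin{lem}\label{lem:small}
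Let $g\in G$ be fixed by $\tau$, and let $A$ be an $S$-conjugate of $NY$. Suppose that $A$ is generated by elements $h$ such that $ghg^{-1}$ either equals ${}^\tau h$, or lies in $J$ and acts on $\sigma$ by a scalar. Then every skew $K$ vanishes at $g$.
\end{lem}

\begin{proof}
Since ${}^tK(g)=-K(g)$, the form $B(u,v)=\pair{K(g)u,v}$ is alternating. For a generator $h$ as in the statement,
$$B(\sigma(h)u,v)=\pair{\sigma(ghg^{-1})K(g)u,v}.$$
By Lemma \ref{lem:basis}, $\sigma$ has a basis of $A$-eigenvectors with distinct characters. Suppose that $B(e,e')\ne0$ for basis vectors $e,e'$ with characters $\chi,\chi'$. If $ghg^{-1}={}^\tau h$, then $B(\sigma(h)e,e')=B(e,\sigma(h)e')$, so $\chi(h)=\chi'(h)$. If $ghg^{-1}$ acts by the scalar $\lambda$, then $\chi(h)=\lambda$; as $B(e',e)\ne0$, also $\chi'(h)=\lambda$. Hence $\chi=\chi'$ and $e=e'$, which contradicts $B(e,e)=0$. So $B=0$.
\end{proof}

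The next lemma rests on the familiar converse to Gelfand's trick: a commutative Hecke algebra is spanned by the images of class functions (compare \cite{Ai}).

\begin{lem}\label{lem:open}
Let $S\subset M\subset G$ be a subgroup, and let $g\in G$ be fixed by $\tau$ and centralize $S$. Suppose that, for each $m\in M$, the element $m^*=g\,{}^\tau m\,g^{-1}$ is an $M$-conjugate of $m$. If $\Ind_S^M\sigma$ is multiplicity free, then every skew $K$ vanishes on $Mg$.
\end{lem}

\begin{proof}
The function $f(m)=K(mg)$ belongs to $\CA(M,S,\sigma)$. Since $m^*g={}^\tau(mg)$, skewness gives
\begin{equation}\label{eq:skew}
{}^tf(m^*)=-f(m).
\end{equation}
As $\Ind_S^M\sigma$ is multiplicity free, each of its $M$-endomorphisms is the action of a central element of $\BC[M]$. That is, it has the form $\Phi\mapsto\sum_y\phi(\,\cdot\,y^{-1})\Phi(y)$ for a class function $\phi$ on $M$. Replacing $y$ by $xy$, averaging over $x\in S$ and rescaling $\phi$, we get
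$$f(m)=\sum_{x\in S}\phi(mx^{-1})\sigma(x).$$
The anti-automorphism $*$ preserves $\phi$ and agrees with $\tau$ on $S$. Therefore
$${}^tf(m^*)=\sum_{x\in S}\phi(m^*x^{-1})\sigma(x^*)=\sum_{x\in S}\phi\big((x^{-1}m)^*\big)\sigma(x)=f(m).$$
Together with \eqref{eq:skew} this gives $f=0$.
\end{proof}

\section{Multiplicity one for $\Sp_4$ and $\RU_4$}\label{sec:classical}

Let $\Omega_n$ be the $n\times n$ matrix with ones on the antidiagonal and zeros elsewhere. Put
$$G=\left\{g\in\GL_4(F):g\bpm&\Omega_2\\-\Omega_2&\epm{}^t\bar g=\bpm&\Omega_2\\-\Omega_2&\epm\right\},$$
which is $\Sp_4(k)$ or $\RU_4(k)$. Let $P$ be the block upper triangular subgroup of type $(1,2,1)$. Let $J\cong S\ltimes\sH$ be the subgroup of $P$ on which the two blocks of size one equal $1$. The subgroups $Y$, $Z$, $N$ are given by the coordinates $y$, $z$, $b$ of
$$n(y,z,b)=\bpm1&&y&z\\&1&b&\bar y\\&&1&\\&&&1\epm,\qquad y\in F,\ z,b\in k.$$
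Let ${}^\tau g=\Omega_4\,{}^tg\,\Omega_4$ be the reflection of $g$ in the antidiagonal. For $g\in G$ this equals $d_0\bar g^{-1}d_0$ with $d_0=\diag(1,1,-1,-1)$. So $\tau$ preserves $G$, and it satisfies ($*$).

\begin{thm}\label{thm:classical}
If $\pi$ is not fully induced, then $\Ind_J^G(\pi\otimes\omega_\psi)$ is multiplicity free.
\end{thm}

\begin{proof}
For $a\in F^\times$ put
$$t(a)=\diag(a,1,1,\bar a^{-1}),\qquad \eta=\bpm\Omega_2&\\&\Omega_2\epm,\qquad \xi(a)=\bpm&&a\\&I_2&\\-\bar a^{-1}&&\epm.$$
We have $G=P\cup P\eta P\cup P\xi(1)P$ and $P=\bigcup_at(a)J$, and $\eta t(a)\eta^{-1}\in J$. Hence every $J$-double coset contains some $t(a)$, or $\eta$, or some $\xi(a)$. Let $K$ be skew.

Step (1). Conjugation by $t(a)$ multiplies $Z$ by $a\bar a$, so $\psi(z)K(t(a))=\psi(a\bar az)K(t(a))$ for all $z\in k$. Thus $K(t(a))=0$ unless $a\bar a=1$.

Step (2). The elements $t(a)$ with $a\bar a=1$, and all the $\xi(a)$, are fixed by $\tau$ and centralize $S$. By Proposition \ref{prop:count}(1) and Lemma \ref{lem:open} with $M=S$, the function $K$ vanishes at them.

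Step (3). We have ${}^\tau\eta=\eta$, and
$$\eta\,n(y,z,b)\,\eta^{-1}=n(\bar y,b,z),\qquad {}^\tau n(y,z,b)=n(\bar y,z,b).$$
So $\eta$ conjugates $N$ into $Z$ and acts on $Y$ as $\tau$ does. Lemma \ref{lem:small} gives $K(\eta)=0$.
\end{proof}

\section{The group $\RG_2$}\label{sec:G2}

From now on $G=\RG_2(k)$ and $S=\SL_2(k)$.

\subsection{Roots and subgroups}
Let $\alpha$ be the short simple root and $\beta$ the long one. The other positive roots are $\alpha+\beta$, $2\alpha+\beta$, $3\alpha+\beta$ and $3\alpha+2\beta$. As in \cite{St}, we have the torus $T$, the root subgroups $U_\gamma=\{\bx_\gamma(t)\}$, the coroots $h_\gamma$, and the representatives
$$w_\gamma(t)=\bx_\gamma(t)\bx_{-\gamma}(-t^{-1})\bx_\gamma(t)=h_\gamma(t)w_\gamma(1)$$
of the reflection $s_\gamma$. If $\gamma$ and $\gamma'$ are orthogonal, then $\gamma'\pm\gamma$ are not roots, so $w_\gamma(t)$ centralizes $U_{\gamma'}$. We use this for the orthogonal pairs $(3\alpha+2\beta,\alpha)$ and $(2\alpha+\beta,\pm\beta)$.

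Let $P=MV$ be the standard parabolic subgroup with $U_\beta\subset M$. We identify $M$ with $\GL_2(k)$ so that $U_\beta=N$ and $\alpha,\beta$ take the values $b$, $a/b$ on $\diag(a,b)$. Then $\det|_T=2\alpha+\beta$, and the coroot $h_{2\alpha+\beta}(t)$ is the scalar matrix $t$. Put $J=S\ltimes V$.

The subgroup $V_1=U_{3\alpha+\beta}U_{3\alpha+2\beta}$ is normal in $J$, and $V/V_1$ is a Heisenberg group because $q$ is odd. The Fourier-Jacobi model is defined by the resulting surjection $\pr:J\to S\ltimes\sH$ with kernel $V_1$; see \cite{Gi} and \cite[\S6.4]{LZ1}. We normalize $\pr$ to be the identity on $S$. It identifies
$$N=U_\beta,\qquad Y=U_{\alpha+\beta},\qquad Z=U_{2\alpha+\beta}.$$

\subsection{An anti-involution}
Let $d_0=\diag(1,-1)\in M$ and ${}^\tau g=d_0g^{-1}d_0$. Both simple roots take the value $-1$ on $d_0$. So $\tau$ preserves every $U_\gamma$, and fixes it pointwise when $\gamma$ has odd height. In particular ($*$) holds. Since the product defining $w_\gamma(t)$ is a palindrome,
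\begin{equation}\label{eq:fixed}
{}^\tau w_\gamma(t)=w_\gamma(t)\qquad\text{for }\gamma=\alpha,\ 2\alpha+\beta,\ 3\alpha+2\beta .
\end{equation}
These three reflections will represent the non-trivial Bruhat cells. Put $w=w_{2\alpha+\beta}(1)$. It centralizes $S$ and acts on $T$ by $t\mapsto t/\det t$. Hence
\begin{equation}\label{eq:w}
wmw^{-1}=m/\det m\qquad\text{for all }m\in M.
\end{equation}

\section{Multiplicity one for $\RG_2$}\label{sec:proof}

\begin{thm}\label{thm:G2}
If $\pi$ is neither fully induced nor $\St$, then $\Ind_J^G(\pi\otimes\omega_\psi)$ is multiplicity free.
\end{thm}

We first list representatives of the double cosets.

\begin{lem}\label{lem:cosets}
Every $J$-double coset in $G$ meets $T$ or $Mw$, or contains $w_\alpha(t)$ or $w_{3\alpha+2\beta}(t)$ for some $t\in k^\times$.
\end{lem}

\begin{proof}
The stabilizer of $2\alpha+\beta$ in the Weyl group is $\{1,s_\beta\}$. So the map $s\mapsto s(2\alpha+\beta)$ identifies $P\backslash G/P$ with the set of $s_\beta$-orbits of short roots. There are four orbits, represented by $2\alpha+\beta$, $\alpha+\beta$, $-\alpha-\beta$ and $-2\alpha-\beta$. They correspond to $s=1$, $s_\alpha$, $s_{3\alpha+2\beta}$ and $s_{2\alpha+\beta}$.

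We have $P=TJ$ and $PwP=VMwV$. For $\gamma=\alpha$ or $3\alpha+2\beta$ we have $\det h_\gamma(t)=t$, so $P=Jh_\gamma(k^\times)=h_\gamma(k^\times)J$. Hence $Pw_\gamma(1)P=\bigcup_tJw_\gamma(t)J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G2}]
Let $K$ be skew. We show that it vanishes on the elements of Lemma \ref{lem:cosets}. By \eqref{eq:fixed}, the elements $w_\alpha(t)$, $w_{3\alpha+2\beta}(t)$ and $w$ are fixed by $\tau$.

Step (1), $g\in T$. Conjugation by $g$ multiplies $Z$ by $\det g$, so $K(g)=0$ unless $g\in J$. The operator $K(1)$ is a scalar by Schur's lemma, and ${}^tK(1)=-K(1)$. So $K$ vanishes on $J$ too.

Step (2), $g=w_\alpha(t)$. This element conjugates $N=U_\beta$ to $U_{3\alpha+\beta}$ and $Y=U_{\alpha+\beta}$ to $U_{2\alpha+\beta}$. Both images act on $\sigma$ by scalars. So $K(g)=0$ by Lemma \ref{lem:small}.

Step (3), $g=w_{3\alpha+2\beta}(t)$. Take $A=U_{-\beta}U_\alpha$, the conjugate of $NY$ by $w_\beta(1)$. The element $g$ conjugates $U_{-\beta}$ to $U_{3\alpha+\beta}$, which acts trivially on $\sigma$. It centralizes $U_\alpha$, which $\tau$ fixes pointwise. So $K(g)=0$ by Lemma \ref{lem:small}.

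Step (4), $g\in Mw$. By \eqref{eq:w},
$$m^*=w\,{}^\tau m\,w^{-1}=\det(m)\,d_0m^{-1}d_0=\Omega_2\,{}^tm\,\Omega_2,$$
which is conjugate to $m$ in $\GL_2(k)$. By Proposition \ref{prop:count}(2), $\Ind_S^M\sigma$ is multiplicity free. So $K$ vanishes on $Mw$ by Lemma \ref{lem:open}.
\end{proof}

\section{The Steinberg representation and the principal series}\label{sec:St}

Now let $\pi$ be $\St$ or an irreducible principal series $I(\chi)$, and let $\sigma=\pi\otimes\omega$. Put $\chi=1$ in the first case. Then $\pi$ contains every non-trivial character of $N$, and it has a non-zero $N$-fixed vector $v_0$ on which $D=h_\beta(k^\times)$ acts by $\chi$. Put $\nu=\epsilon\chi$, and note that $\nu\ne1$.

Let $Q$ be the parabolic subgroup containing $T$ whose roots are those $\gamma$ with $\pair{\gamma,\beta^\vee}\ge0$. Its Levi subgroup $L\cong\GL_2(k)$ has roots $\pm(2\alpha+\beta)$ and center $D$. In $L$, the coroots of the long roots other than $\pm\beta$ are $\diag(t^{\pm1},1)$ and $\diag(1,t^{\pm1})$. For a representation $\rho$ of $L$ write $\Pi(\rho)=\Ind_Q^G\rho$. An irreducible $\rho$ is \emph{generic} if $\dim\rho>1$; it then contains every non-trivial character of each root subgroup of $L$.

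\begin{thm}\label{thm:St}
\begin{enumerate}
\item For every odd $q$, the representation $\Ind_J^G\sigma$ is not multiplicity free.
\item Let $\pi=\St$. As $\rho$ runs over the generic irreducible representations of $L$ with central character $\epsilon$ and $\rho\not\cong\tilde\rho$, the $\Pi(\rho)$ give $(q-1)/2$ distinct irreducible representations. Each of them occurs exactly twice in $\Ind_J^G\sigma$. All other irreducible representations occur at most once.
\end{enumerate}
\end{thm}

The following lemma applies the method of \cite[Remark 7.2]{LZ1} to the other class of maximal parabolic subgroups.

\begin{lem}\label{lem:two}
If $\rho$ is generic with central character $\nu$, then $(\Pi(\rho),\sigma)_J\ge2$.
\end{lem}

\begin{proof}
Conjugate $(Q,\rho)$ to $(Q',\rho')$ by a Weyl element sending $\beta$ to $-3\alpha-2\beta$. The roots of $Q'$ are $\alpha$ and the negative roots, and its Levi subgroup has roots $\pm\alpha$. Comparing roots, we find
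$$J\cap Q=D\,N\,Y\,Z\,U_{3\alpha+2\beta},\qquad J\cap Q'=D\,A,\quad\text{where }A=U_{-\beta}U_\alpha.$$
These groups have different orders, so they belong to different double cosets in $J\backslash G/Q$. By Mackey's formula,
$$(\Pi(\rho),\sigma)_J\ge(\rho,\sigma)_{J\cap Q}+(\rho',\sigma)_{J\cap Q'}.$$

By (W2), $J\cap Q$ acts on $v_0\otimes\delta_0$ by the character which is $\nu$ on $D$, is $\psi$ on $Z$, and is trivial on $NYU_{3\alpha+2\beta}$. The last group lies in the unipotent radical of $Q$. So $J\cap Q$ acts by the same character on a $(Z,\psi)$-eigenvector of $\rho$, and the first term is positive.

Let $N$ act on $v_{-1}\in\pi$ by $\psi_{-1}$. The vector $v_{-1}\otimes\delta_1$ is fixed by $N$, and $Y$ acts on it by a non-trivial character. Applying $w_\beta(1)$, we see that $\sigma$ contains a character $\zeta$ of $A$ which is trivial on $U_{-\beta}$ and non-trivial on $U_\alpha$. The generic representation $\rho'$ also contains $\zeta$. Since $\alpha(h_\beta(t))=t^{-1}$, the stabilizer of $\zeta$ in $D$ is trivial. Thus $\Ind_A^{DA}\zeta$ is irreducible, and it occurs in both $\rho'$ and $\sigma$. So the second term is positive.
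\end{proof}

\begin{lem}\label{lem:irr}
Let $\rho,\rho_1$ be irreducible representations of $L$ with central character $\nu$. Suppose that $\rho$ is cuspidal, or that $\nu=\epsilon$ and $\rho\not\cong\tilde\rho$. Then
$$(\Pi(\rho),\Pi(\rho_1))_G=(\rho,\rho_1)_L+(\rho,\tilde\rho_1)_L.$$
\end{lem}

\begin{proof}
By the Mackey formula for Harish-Chandra induction \cite[Theorem 5.1]{DM}, the left side is a sum over Weyl elements $s$ representing $Q\backslash G/Q$. The term for $s$ is the inner product of the Jacquet modules of $\rho$ and ${}^s\rho_1$ on $L\cap sLs^{-1}$. The term for $s=1$ is $(\rho,\rho_1)_L$. The element $w_\beta(1)$ acts on $L$ by $l\mapsto l/\det l$, so the term for $s_\beta$ is $(\rho,\tilde\rho_1)_L$.

For the other two terms, $s\beta\ne\pm\beta$ and $L\cap sLs^{-1}=T$. Such a term vanishes unless the Jacquet module of $\rho$ contains a character whose composite with $h_{s\beta}$ is $\nu$. This is impossible if $\rho$ is cuspidal. If $\nu=\epsilon$, that character must be $(\epsilon,1)$ or $(1,\epsilon)$ on the diagonal torus of $L$. Then $\rho$ is the corresponding principal series, which is self-dual.
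\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:St}]
(1) The cuspidal representations of $L$ with central character $\nu$ correspond to the pairs $\{\theta,\theta^q\}$ of distinct characters of $E^\times$ extending $\nu$ \cite[\S5.2]{FH}. Of the $q+1$ extensions of $\nu$, at most two satisfy $\theta^q=\theta$. So such a cuspidal representation $\rho$ exists. It is not self-dual, since $\theta^{-1}=\theta$ would give $\theta^q=\theta$, and $\theta^{-1}=\theta^q$ would give $\nu=1$. By Lemma \ref{lem:irr}, $\Pi(\rho)$ is irreducible. By Lemma \ref{lem:two} and Frobenius reciprocity, it occurs at least twice in $\Ind_J^G\sigma$.

(2) Let $n$ be the number of characters of $k^\times$ with square $\epsilon$. The generic representations with central character $\epsilon$ comprise $(q+1-n)/2$ cuspidal ones, and $(q-1+n)/2$ others, indexed by the unordered pairs $\{\lambda,\epsilon\lambda^{-1}\}$. Among these $q$ representations, only the one indexed by $\{1,\epsilon\}$ is self-dual. By Lemmas \ref{lem:two} and \ref{lem:irr}, the rest give $(q-1)/2$ distinct irreducible representations $\Pi(\rho)$, each of multiplicity at least two.

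Let $m_\Pi$ be the multiplicity of an irreducible $\Pi$, and let $\CA^-$ be the space of skew elements of $\CA(G,J,\sigma)$. It remains to prove that
\begin{equation}\label{eq:bound}
\sum_\Pi\binom{m_\Pi}2\le\dim\CA^-\le\frac{q-1}2.
\end{equation}
The algebra $\CA(G,J,\sigma)$ is a product of matrix algebras of sizes $m_\Pi$, which $\tau$ permutes. On a stable factor of size $m$, the map $\tau$ is the adjoint for a symmetric or alternating form, so this factor contributes at least $\binom m2$ to $\dim\CA^-$. A pair of exchanged factors contributes $m^2$. This proves the first inequality.

Steps (1)--(3) in the proof of Theorem \ref{thm:G2} remain valid for $\St$. So a skew $K$ is determined by the function $f(m)=K(mw)$ on $M$. By Proposition \ref{prop:count}(1), $\sigma|_S=\sigma_1\oplus\sigma_2$, where $\sigma_2$ embeds in some $\Gamma_c$, and $\sigma_1$ is zero or an irreducible representation not occurring in $\sigma_2$. Every irreducible representation of $S$ embeds in $\Gamma_1$ or $\Gamma_\kappa$. Hence both $\Ind_S^M\sigma_i$ are multiplicity free, by \eqref{eq:GG}.

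The projections $p_i$ onto $\sigma_i$ come from class functions on $S$, so ${}^tp_i=p_i$. The proof of Lemma \ref{lem:open}, applied to $\sigma_i$, gives $p_ifp_i=0$. By \eqref{eq:skew}, $p_1fp_2$ determines $p_2fp_1$. Finally, $p_1f(m)p_2$ intertwines $\sigma_2$ with the representation $x\mapsto\sigma_1(mxm^{-1})$ of $S$. It is therefore zero if $\det m$ is a square, and it lies in a space of dimension at most one otherwise. As $f$ is determined by one value on each coset of $S$ in $M$, the second inequality in \eqref{eq:bound} follows.
\end{proof}

\begin{rmk}
The error in \cite{LZ1} is in Step (4) of the proof of Theorem 7.1, for $\pi=\St$ and a non-square determinant. There the Hecke operator exchanges the two summands $\omega_1^+$ and $\omega_\kappa^+$ of $\St\otimes\omega_\psi$, and its skewness is tested on two vectors of the same summand. The two summands are orthogonal, so this test gives no information. Skewness imposes only one relation on the two coefficients.

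For $q\ge7$ the failure can also be confirmed from \cite{LZ1} itself. Choose a character $\lambda$ of $k^\times$ with $\lambda^4\ne1$. The principal series of $G$ induced from the character $(\epsilon\lambda,\lambda)$ of the diagonal torus of $M$ is irreducible. The corresponding principal series of $M$ restricts to $\omega_1^+\oplus\omega_\kappa^+$ on $S$, and both summands occur in $\St\otimes\omega_\psi$ by \cite[Proposition 2.1]{LZ1}. The argument of \cite[Remark 7.2]{LZ1} then gives multiplicity at least two.
\end{rmk}

\end{document}
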